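\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\MinHOM}{\operatorname{MinHOM}}

\title{A short proof of the dichotomy for\\ minimum cost graph homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutin, Hell, Rafiey and Yeo proved that the minimum cost homomorphism problem
for a graph $H$, with loops allowed, is solvable in polynomial time if every
component of $H$ is a reflexive proper interval graph or an irreflexive proper
interval bigraph, and is NP-complete otherwise. We give a short, self-contained
proof. It uses no forbidden subgraph theorem and no algebra, and one reduction
covers all the hard cases. The only outside results needed are that maximum cut
is NP-hard and that a minimum cut can be found in polynomial time.
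\end{abstract}

\section{Introduction}

Graphs are finite and undirected, and may have loops. Fix a graph $H$. An
instance of $\MinHOM(H)$ consists of a graph $G$, nonnegative integer costs
$c_a(u)$ for $u\in V(G)$ and $a\in V(H)$, and an integer $T$. The question is
whether some homomorphism $f\colon G\to H$ has cost $\sum_u c_{f(u)}(u)\le T$.

A \emph{proper interval graph} is the intersection graph of an inclusion-free
family of intervals; it has a loop at every vertex. A \emph{proper interval
bigraph} is a bipartite graph whose colour classes are represented by two
inclusion-free families of intervals, with vertices of different colours
adjacent exactly when their intervals meet; it has no loops. As usual, intervals
are closed and bounded.

\begin{theorem}[Gutin, Hell, Rafiey and Yeo \cite{GHRY}]
If every component of $H$ is a proper interval graph or a proper interval
bigraph, then in polynomial time one can find a minimum cost homomorphism to $H$
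or determine that no homomorphism exists. Otherwise $\MinHOM(H)$ is NP-complete,
even for loopless input graphs.
\end{theorem}

\paragraph{Previous proofs.}
The hardness proof in \cite{GHRY} rests on the Hell--Ne\v{s}et\v{r}il theorem
\cite{HN}, the forbidden induced subgraph characterization of proper interval
bigraphs \cite{HH}, and the hardness of list homomorphism to long even cycles
\cite{FHH}. It adds separate reductions for the bipartite claw, net and tent,
and two more reductions for graphs with loops.

Hell and Rafiey \cite{HR} extended the dichotomy to digraphs, replacing the list
of forbidden subgraphs by obstructions in a graph of ordered pairs. They order
the vertices of $H$ by selecting components of the pair graph according to a
priority rule. Correctness requires an analysis of shortest circular chains.
Hell, Mohar and Rafiey \cite{HMR} characterize both of the above graph classes
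by invertible pairs, using an algorithm of the same kind.

Still more general dichotomies are due to Takhanov \cite{Tak} and to Kolmogorov
and \v{Z}ivn\'y \cite{KZ}. Thapper and \v{Z}ivn\'y \cite{TZ} simplified the
latter, relying on Takhanov's hardness theorem. The criteria in these papers are
algebraic, and further work is needed to recover the two graph classes.

\paragraph{What is new.}
The contribution is the proof. We use the pair graph of \cite{HR}, restricted to
pairs joined by a walk of even length. A single observation
(Lemma~\ref{common}) then shortens both of the difficult steps.
\begin{enumerate}
\item Once twins are ordered, \emph{every} consistent orientation of the pairs
is transitive (Lemma~\ref{order}). No priority rule or repair step is needed.
\item Every hard case is handled by one path gadget for maximum cut, whose costs
come from a telescoping sum (Lemma~\ref{hard}).
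\end{enumerate}
Neither step distinguishes graphs with loops from graphs without, or bipartite
graphs from nonbipartite ones.

Some ideas have earlier sources. Moving a triangle along a forcing relation goes
back to Gallai's work on transitive orientations \cite{Gal}. Takaoka \cite{Tk}
does this for reflexive digraphs, and in \cite{KTZ,Tk} directed triangles are
removed by repeatedly reversing arcs. The detour at the start of our gadget
plays the role of a ``soft edge'' in \cite{KZ}. Section~\ref{routine} follows
the standard arguments of \cite{GHRY,CCJK} and is included so that the proof is
complete.

\section{The pair graph}

Until Section~\ref{end}, $H=(V,E)$ is connected and has at least one edge,
possibly a loop. Thus every neighbourhood $N(a)=\{x:ax\in E\}$ is nonempty.
Vertices with equal neighbourhoods are \emph{twins}.

The \emph{sides} of $H$ are its two colour classes if $H$ is bipartite.
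Otherwise there is just one side, $V$. In both cases, any two vertices of a side
are joined by a walk of even length. The neighbours of the vertices of a side
$S$ all lie in one side, which we denote by $S'$.

A \emph{pair} is an ordered pair of distinct vertices of the same side. The
\emph{pair graph} $\Gamma$ has the pairs as its vertices, with adjacency
\begin{equation}\label{adj}
(a,b)\sim(x,y)\quad\Longleftrightarrow\quad
ax,\,by\in E,\ \text{ and $ay,\,bx$ are not both in $E$.}
\end{equation}
If $(a,b)$ is a pair and the right-hand side holds, then $(x,y)$ is
automatically a pair. The relation $\sim$ is symmetric, and the \emph{reversal}
$(a,b)\mapsto(b,a)$ is an automorphism of $\Gamma$. A pair of twins is an
isolated vertex of $\Gamma$. A pair is \emph{invertible} if it lies in the same
component of $\Gamma$ as its reversal.

A \emph{min-max ordering} of $H$ is a linear order on each side such that
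\begin{equation}\label{mm}
a<b,\quad y<x,\quad ax,\,by\in E\qquad\Longrightarrow\qquad ay,\,bx\in E.
\end{equation}
Equivalently, $a<b$ and $(a,b)\sim(x,y)$ imply $x<y$.

\begin{lemma}\label{common}
Every component of $\Gamma$ contains a pair $(a,b)$ with
$N(a)\cap N(b)\ne\emptyset$.
\end{lemma}

\begin{proof}
Choose a pair $(a,b)$ in the component and a walk $a=w_0,w_1,\dots,w_{2j}=b$ in
$H$ so that $j$ is as small as possible. If $a$ and $b$ had no common neighbour,
then $(a,b)\sim(w_1,w_{2j-1})$, and the latter pair is joined by a shorter even
walk.
\end{proof}

\begin{lemma}\label{order}
If no pair is invertible, then $H$ has a min-max ordering.
\end{lemma}

\begin{proof}
Reversal matches each component of $\Gamma$ with a different component. Choose
one component from each matched couple, and write $a\to b$ if $(a,b)$ lies in a
chosen component. Pairs of twins are components by themselves, so we may orient
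them according to a fixed linear order of $V$. All other choices are arbitrary.
Each side is now a tournament, and
\begin{equation}\label{force}
\text{if }(a,b)\sim(x,y),\text{ then }a\to b\iff x\to y.
\end{equation}
It suffices to show that there is no directed triangle. Then each tournament is
a linear order, and \eqref{force} gives \eqref{mm}.

\medskip\noindent
\emph{Claim. The vertices of a directed triangle have pairwise disjoint
neighbourhoods.}

Name the three vertices $p_1,p_2,p_3$ in any order, and suppose that
$x\in N(p_1)\cap N(p_2)$. Take any $y\in N(p_3)$. Exactly one of $p_1\to p_3$
and $p_2\to p_3$ holds. So by \eqref{force} we cannot have both
$(p_1,p_3)\sim(x,y)$ and $(p_2,p_3)\sim(x,y)$. By \eqref{adj}, this means that
\[
x\in N(p_3)\qquad\text{and}\qquad y\in N(p_1)\cup N(p_2).
\]
The first conclusion shows that a vertex in two of the neighbourhoods lies in
all three. If such a vertex exists, the second shows that every vertex in one of
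the neighbourhoods lies in two, and hence in all three. Then $p_1,p_2,p_3$ are
twins, which is impossible because twins were ordered linearly. This proves the
claim.

\medskip
Now suppose that $a\to b\to c\to a$. Let $(a,b)\sim(x,y)$, and take any
$z\in N(c)$. By the claim, $(b,c)\sim(y,z)$ and $(c,a)\sim(z,x)$. Hence
$x\to y\to z\to x$ by \eqref{force}. Repeating this step, we see that every pair
in the component of $(a,b)$ is an arc of a directed triangle. By the claim, none
of these pairs has a common neighbour. This contradicts Lemma~\ref{common}.
\end{proof}

\section{The reduction}

We reduce from \textsc{Max-Cut}: given a simple graph $F$ with $m$ edges and an
integer $0\le q\le m$, can $V(F)$ be split into two parts with at least $q$
edges between them? This problem is NP-complete \cite{GJS}.

\begin{lemma}\label{hard}
If some pair is invertible, then $\MinHOM(\widehat H)$ is NP-hard on loopless
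inputs for every graph $\widehat H$ that has $H$ as a component.
\end{lemma}

\begin{proof}
Reversal maps the component of an invertible pair to itself, so every pair in
that component is invertible. By Lemma~\ref{common}, some invertible pair
$(a,b)$ has a common neighbour $x$. This pair is not isolated in $\Gamma$, so
$a$ and $b$ are not twins. After exchanging their names if necessary, take
$y\in N(b)\setminus N(a)$. Then $(a,b)\sim(x,y)$. Hence $\Gamma$ has a walk
$(a_0,b_0),\dots,(a_k,b_k)$ of the form
\[
(a,b),\ (x,y),\ (a,b),\ \dots,\ (b,a).
\]

Let $P$ be a path $v_0v_1\dots v_k$, and give $v_i$ the \emph{list}
$\{a_i,b_i\}$. Encode a list-respecting homomorphism $f\colon P\to H$ by bits,
with $z_i=0$ if $f(v_i)=a_i$ and $z_i=1$ if $f(v_i)=b_i$. For $1\le i\le k$, put
$\sigma_i=1$ if $b_{i-1}a_i\notin E$; in this case $z_{i-1}\le z_i$ for every
$f$. Otherwise put $\sigma_i=-1$; in this case $a_{i-1}b_i\notin E$ by
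\eqref{adj}, so $z_{i-1}\ge z_i$ for every $f$. With $\sigma_0=\sigma_{k+1}=0$,
the number of changes in the bit string is therefore
\[
\sum_{i=1}^k|z_i-z_{i-1}|=\sum_{i=1}^k\sigma_i(z_i-z_{i-1})
=\sum_{i=0}^k(\sigma_i-\sigma_{i+1})z_i .
\]
Set $c_{a_i}(v_i)=2$ and $c_{b_i}(v_i)=2+\sigma_i-\sigma_{i+1}\ge0$. The cost of
$f$ is then $C=2(k+1)$ plus the number of changes.

Both ends of $P$ have the list $\{a,b\}$. Since $x$ is adjacent to both $a$ and
$b$, all four assignments to the ends extend to $P$:
\[
\begin{array}{c|l|l|c}
(f(v_0),f(v_k))&\text{image of }P&\text{bits}&\text{changes}\\ \hline
(a,b)&a,x,a_2,\dots,a_k&000\dots0&0\\
(b,a)&b,y,b_2,\dots,b_k&111\dots1&0\\
(a,a)&a,x,b_2,\dots,b_k&001\dots1&1\\
(b,b)&b,x,a_2,\dots,a_k&100\dots0&1
\end{array}
\]
These extensions are optimal, because $f(v_0)=f(v_k)$ forces $z_0\ne z_k$. So
the cheapest extension costs $C$ if the ends have different images, and $C+1$ if
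they have the same image.

Given $F$ and $q$, form a loopless graph $G$ by replacing each edge of $F$ with
a copy of $P$, in either direction. Each vertex of $F$ gets the list $\{a,b\}$
and the sum of its costs from the copies that contain it. For a map
$V(F)\to\{a,b\}$ that cuts exactly $d$ edges, the cheapest list-respecting
extension to $G$ costs $(C+1)m-d$. Put $T=(C+1)m-q$, and charge $T+1$ for
mapping any vertex of $G$ to a vertex of $\widehat H$ outside its list. Then $G$
has a homomorphism to $\widehat H$ of cost at most $T$ if and only if $F$ has a
cut with at least $q$ edges. Since $P$ depends only on $H$, the reduction takes
polynomial time.
\end{proof}

\section{Intervals and minimum cuts}\label{routine}

Suppose that $H$ has a min-max ordering. Number the vertices $1,\dots,n$ so that
the numbers increase along each side, and put $\ell(a)=\min N(a)$.

The function $\ell$ is nondecreasing on each side. Indeed, if $a<b$ and
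$\ell(b)<\ell(a)$, then \eqref{mm} makes $\ell(b)$ a neighbour of $a$, contrary
to the definition of $\ell(a)$. Moreover, for every side $S$ and all $a\in S$
and $x\in S'$,
\begin{equation}\label{stair}
ax\in E\quad\Longleftrightarrow\quad \ell(a)\le x\ \text{ and }\ \ell(x)\le a.
\end{equation}
The forward implication is clear. The converse is clear if either inequality is
an equality. If both are strict, apply \eqref{mm} to the edges $\ell(x)\,x$ and
$a\,\ell(a)$.

\begin{lemma}\label{intervals}
$H$ has a min-max ordering if and only if it is a proper interval graph or a
proper interval bigraph.
\end{lemma}

\begin{proof}
Suppose that $H$ is represented by intervals $[L_v,R_v]$. The intervals of each
side are inclusion-free, so we can order each side so that both endpoints are
nondecreasing. The hypotheses of \eqref{mm} give
\[
L_a\le L_b\le R_y\le R_x\qquad\text{and}\qquad L_y\le L_x\le R_a\le R_b,
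\]
so $ay,bx\in E$.

Conversely, take a min-max ordering. For $a$ in a side $S$, let
$r(a)=\max\{x\in S':\ell(x)\le a\}$. This function is nondecreasing on $S$. By
\eqref{stair} and the monotonicity of $\ell$,
\[
N(a)=\{x\in S':\ell(a)\le x\le r(a)\}.
\]
Put $\varepsilon=1/(3n)$. If $H$ is bipartite, fix a side $S$. Represent
$a\in S$ by $[\ell(a)+a\varepsilon,\ r(a)+2a\varepsilon]$ and $x\in S'$ by
$[x,\ x+\frac12]$. These intervals meet exactly when $\ell(a)\le x\le r(a)$.

If $H$ is not bipartite, there is one side. For an edge $ab$ with $a<b$,
applying \eqref{mm} with $x=b$ and $y=a$ gives loops at $a$ and $b$. So every
vertex has a loop, and $\ell(a)\le a\le r(a)$. Represent $a$ by
$[a,\ r(a)+a\varepsilon]$. For $a\le x$, the intervals of $a$ and $x$ meet
exactly when $x\le r(a)$, that is, when $ax\in E$.

In each of these families both endpoints strictly increase, so the family is
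inclusion-free.
\end{proof}

\begin{lemma}\label{algorithm}
If $H$ has a min-max ordering, then in polynomial time one can find a minimum
cost homomorphism $G\to H$ or determine that no homomorphism exists.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. A homomorphism sends each vertex $u$ into a
side $S_u$, with $S_v=S_u'$ for every edge $uv$. There are at most two such
assignments of sides, and we try each. If there is none, there is no
homomorphism.

Build a network with source $s$, sink $t$, and nodes $(u,a)$ for $u\in V(G)$ and
$a\in S_u$. From $(u,a)$ draw an arc of capacity $c_a(u)$ to $(u,a^+)$, where
$a^+$ is the successor of $a$ in $S_u$; if $a$ is last, this arc goes to $t$.
Add the following arcs of infinite capacity:
\begin{enumerate}
\item[(i)] from $s$ to $(u,\min S_u)$, and from $(u,b)$ to $(u,a)$ whenever
$a<b$;
\item[(ii)] from $(u,a)$ to $(v,\ell(a))$, for every neighbour $v$ of $u$ in
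$G$.
\end{enumerate}
An $s$--$t$ cut contains no arc of type (i) exactly when its source part is
\[
\{s\}\cup\{(u,a):a\le f(u)\}
\]
for some map $f$ with $f(u)\in S_u$ for all $u$. Since $\ell$ is nondecreasing,
such a cut contains no arc of type (ii) exactly when $\ell(f(u))\le f(v)$ and
$\ell(f(v))\le f(u)$ for every edge $uv$. By \eqref{stair}, this says that $f$
is a homomorphism. The capacity of the cut is then $\sum_u c_{f(u)}(u)$. So one
minimum cut computation finds the cheapest homomorphism with the given sides, or
shows that there is none.
\end{proof}

\section{Proof of the theorem}\label{end}

Now let $H$ be arbitrary. A component with no edge is a single loopless vertex.
It is a proper interval bigraph, and its homomorphism problem is trivial.

Suppose that every component of $H$ is a proper interval graph or bigraph. Each
component of $G$ must map into one component of $H$. By Lemmas~\ref{intervals}
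and~\ref{algorithm}, for each component of $G$ we can try every component of $H$
and keep the cheapest result.

Otherwise some component of $H$ is neither a proper interval graph nor a proper
interval bigraph. By Lemma~\ref{intervals} it has no min-max ordering, so by
Lemma~\ref{order} it has an invertible pair. By Lemma~\ref{hard}, $\MinHOM(H)$
is NP-hard. It lies in NP, since a homomorphism of cost at most $T$ is a
certificate. \qed

\begin{thebibliography}{99}\small

\bibitem{CCJK}
D.~Cohen, M.~Cooper, P.~Jeavons and A.~Krokhin,
A maximal tractable class of soft constraints,
\emph{J. Artificial Intelligence Res.} 22 (2004), 1--22.

\bibitem{FHH}
T.~Feder, P.~Hell and J.~Huang,
List homomorphisms and circular arc graphs,
\emph{Combinatorica} 19 (1999), 487--505.

\bibitem{Gal}
T.~Gallai, Transitiv orientierbare Graphen,
\emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{GJS}
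M.~R.~Garey, D.~S.~Johnson and L.~Stockmeyer,
Some simplified NP-complete graph problems,
\emph{Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{GHRY}
G.~Gutin, P.~Hell, A.~Rafiey and A.~Yeo,
Minimum cost homomorphisms to proper interval graphs and bigraphs,
arXiv preprint, February 2006. Journal version:
A dichotomy for minimum cost graph homomorphisms,
\emph{European J. Combin.} 29 (2008), 900--911.

\bibitem{HH}
P.~Hell and J.~Huang, Interval bigraphs and circular arc graphs,
\emph{J. Graph Theory} 46 (2004), 313--327.

\bibitem{HMR}
P.~Hell, B.~Mohar and A.~Rafiey, Ordering without forbidden patterns,
\emph{Proc. ESA 2014}; arXiv:1408.1461.

\bibitem{HN}
P.~Hell and J.~Ne\v{s}et\v{r}il, On the complexity of $H$-coloring,
\emph{J. Combin. Theory Ser. B} 48 (1990), 92--110.

\bibitem{HR}
P.~Hell and A.~Rafiey,
Duality for min-max orderings and dichotomy for min cost homomorphisms,
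arXiv:0907.3016. See also: The dichotomy of minimum cost homomorphism problems
for digraphs, \emph{SIAM J. Discrete Math.} 26 (2012), 1597--1608.

\bibitem{KTZ}
V.~Kolmogorov, J.~Thapper and S.~\v{Z}ivn\'y,
The power of linear programming for general-valued CSPs,
\emph{SIAM J. Comput.} 44 (2015); arXiv:1311.4219.

\bibitem{KZ}
V.~Kolmogorov and S.~\v{Z}ivn\'y,
The complexity of conservative valued CSPs,
\emph{J. ACM} 60 (2013); arXiv:1110.2809.

\bibitem{Tk}
A.~Takaoka, A recognition algorithm for adjusted interval digraphs,
arXiv:1810.06162.

\bibitem{Tak}
R.~Takhanov,
A dichotomy theorem for the general minimum cost homomorphism problem,
\emph{Proc. STACS 2010}, 657--668; arXiv:0708.3226.

\bibitem{TZ}
J.~Thapper and S.~\v{Z}ivn\'y,
The power of Sherali--Adams relaxations for general-valued CSPs,
\emph{SIAM J. Comput.} 46 (2017); arXiv:1606.02577.

\end{thebibliography}
\end{document}
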